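\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent{\it Proof}.\ }{\hfill$\Box$\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qb}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\title{\bf On the principal subalgebra of $U_q(sl_3)$\\
and quantum $sl_2$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Jeugt's $q$-analogue of the angular momentum subalgebra
$so(3)\subset su(3)$ is valid only in the totally symmetric representations.
We show that the Drinfeld--Jimbo algebra $U_q(sl_3)$ itself contains a copy
of $U_q(sl_2)$ which reduces to this subalgebra at $q=1$. Its generators are
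explicit polynomials in the Chevalley generators with coefficients in
$\ZZ[q,q^{-1}]$. No completion, localization or square root is needed.

Every finite-dimensional representation branches as in the classical case,
and for $q>0$ it is unitary with respect to an explicit metric. We deduce a
quantum Jacobson--Morozov theorem for the nilpotent elements $e$ of a
semisimple Lie algebra with $(\ad e)^6=0$, leaving aside the subregular orbit
of $G_2$. The symmetric representations and the octet are worked out.
\end{abstract}

\section{Introduction}

Three-dimensional subalgebras are among the basic tools of Lie theory. By the
Jacobson--Morozov theorem every nilpotent element $e$ of a semisimple Lie
algebra $g$ belongs to an $sl_2$-triple $(e,h,f)$, and so gives a homomorphism
$U(sl_2)\to U(g)$. In physics one of these subalgebras usually has the meaning
of angular momentum.

Few of these homomorphisms have an evident analogue for the quantized
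enveloping algebra $U_q(g)$. There is one for each simple root, and mutually
orthogonal simple roots can be combined by means of the coproduct. The first
triple not obtained in this way is the principal triple of $sl_3$, that is, the
embedding $so(3)\subset su(3)$ of the Elliott model. The problem of deforming
it has been studied since the early 1990s. Van der Jeugt \cite{VdJ} found
operators which satisfy the relations of $U_q(sl_2)$ in the totally symmetric
representations of $U_q(gl_3)$, but not in general ones. His solution was
simplified and applied in \cite{RRTBL}, and other proposals use non-polynomial
deforming functions \cite{Sci}. The review \cite{BD} describes this work. The
results in the mathematical literature on similar embeddings are negative.
Hayashi \cite{Hay} excluded Hopf algebra analogues of $Sp(N)\subset SL(N)$ and,
for $N\ge7$, of $SO(N)\subset SL(N)$. Berenstein and Greenstein \cite{BG}
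showed that the naive quantization of folding fails.

Here we solve the problem for $su(3)\supset so(3)$ in all representations at
once, by an identity in $U_q(sl_3)$. Put $\nu=q-q^{-1}$ and
\begin{equation}\label{main}
\begin{split}
L_+&=(E_1+E_2)K_1,\qquad\qquad K=K_1^2K_2^2,\\
L_-&=K_1^{-1}\Big(F_1\,(K_1+K_1^{-1}K_2^{-2})+F_2\,(K_2^{-1}+K_1^2K_2)\\
&\hspace{22mm}-\nu\,(F_1F_2-qF_2F_1)(qE_1+q^{-2}E_2)K_1K_2^{-1}\Big).
\end{split}
\end{equation}
We prove in Theorem \ref{thmmain} that these elements, with $K^{-1}$, generate
a subalgebra isomorphic to $U_q(sl_2)$. The essential feature is the last term
of $L_-$. It is cubic in the root generators and vanishes in the classical
limit.

Two other constructions should be distinguished from this one. Over formal
power series in $\log q$ the algebra $U_q(g)$ becomes isomorphic to the
undeformed one \cite{Dri}, so every embedding has a formal deformation. This
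gives infinite series and does not decide whether there are such elements in
$U_q(g)$. Secondly, $U_q(sl_3)$ contains the coideal subalgebra $U_q'(so_3)$
\cite{GK,Nou}. That is a different deformation of $U(so_3)$, with different
relations.

Section \ref{secphys} explains why non-symmetric representations are needed in
nuclear physics. Section \ref{secprel} fixes conventions and defines the
quantization of a triple, and section \ref{secex} recalls the simplest example.
The results are in section \ref{secgen}. We prove the relations for
(\ref{main}) in section \ref{secmain}, show in section \ref{secuniq} to what
extent the formula is forced, and construct the invariant metric in section
\ref{secherm}. The extension to other Lie algebras is Theorem \ref{thmjm}. In
section \ref{secexpl} we recover Van der Jeugt's operators and give the
matrices for the octet.

\section{Physical motivation}\label{secphys}

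Nothing in this section is used in the proofs.

In Elliott's model \cite{Ell} the states of the nucleons in an oscillator shell
are grouped into irreducible representations $(\lambda,\mu)$ of $su(3)$. The
quadrupole interaction is a linear combination of the quadratic Casimir
operators of $su(3)$ and $so(3)$. Within one representation the energy is
therefore linear in $l(l+1)$. The angular momenta $l$ which occur are
\begin{equation}\label{elliott}
l=\begin{cases}
\kappa,\ \kappa+1,\ \dots,\ \kappa+\max(\lambda,\mu)&\text{if }\kappa\neq0,\\
\max(\lambda,\mu),\ \max(\lambda,\mu)-2,\ \dots,\ 1\text{ or }0
&\text{if }\kappa=0,
\end{cases}
\end{equation}
where $\kappa=\min(\lambda,\mu),\ \min(\lambda,\mu)-2,\dots,1$ or $0$.

Observed rotational bands deviate from the $l(l+1)$ law. The deviation can be
fitted by the $U_q(sl_2)$ Casimir eigenvalue $[l][l+1]$, where
$[n]=(q^n-q^{-n})/(q-q^{-1})$; see \cite{BD}. To obtain this spectrum from a
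deformed Elliott model one needs a chain $su_q(3)\supset so_q(3)$. For models
built from a single triplet of bosons the representations $(\lambda,0)$ treated
in \cite{VdJ} suffice. In the shell model both labels are usually non-zero. The
ground state band of ${}^{24}$Mg, for instance, lies in $(8,4)$.

\section{Preliminaries}\label{secprel}

We use the conventions of \cite{Jan}. Let $g$ be a complex semisimple Lie
algebra with simple roots $\alpha_i$ and Chevalley generators $e_i,f_i,h_i$.
Normalize the invariant form so that the short roots of each simple factor have
$(\alpha,\alpha)=2$, and put $d_i=(\alpha_i,\alpha_i)/2$. The algebra $U_q(g)$
over $\CC(q)$ has generators $E_i,F_i$ and commuting invertible generators
$K_i$, subject to
\begin{equation}\label{rels}
\begin{gathered}
K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j,\qquad
K_iF_jK_i^{-1}=q^{-(\alpha_i,\alpha_j)}F_j,\\
[E_i,F_j]=\delta_{ij}\,\frac{K_i-K_i^{-1}}{q^{d_i}-q^{-d_i}}
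\end{gathered}
\end{equation}
and the Serre relations. For $sl_3$ the latter read
\begin{equation}\label{serre}
E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0,\qquad
F_i^2F_j-[2]F_iF_jF_i+F_jF_i^2=0
\end{equation}
for $i\ne j$. We write $K_\beta=\prod K_i^{n_i}$ for $\beta=\sum n_i\alpha_i$.

All modules are finite-dimensional and of type 1, so that $K_\beta$ acts on
vectors of weight $\mu$ by $q^{(\beta,\mu)}$. Such modules are completely
reducible, the irreducible ones have the classical characters, and no non-zero
element of $U_q(g)$ annihilates all of them \cite[Ch.~5]{Jan}.

A polynomial in the generators whose coefficients are regular at $q=1$ has a
classical limit in $U(g)$. It is obtained by the substitutions $q\to1$,
$K_i\to1$, $E_i\to e_i$, $F_i\to f_i$.

\begin{definition}
Let $(e,h,f)$ be an $sl_2$-triple in $g$ with $h=\sum n_ih_i$, and let
$p=q^d$ for a positive integer $d$ such that all $dn_i/d_i$ are integers. A
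\underline{quantization} of the triple with parameter $p$ consists of
$K=\prod K_i^{dn_i/d_i}$ and elements $E,F\in U_q(g)$ with classical limits
$e,f$ such that
\begin{equation}\label{sl2}
KEK^{-1}=p^2E,\qquad KFK^{-1}=p^{-2}F,\qquad
[E,F]=\frac{K-K^{-1}}{p-p^{-1}}.
\end{equation}
\end{definition}

These are the defining relations of $U_p(sl_2)$. That algebra has no zero
divisors, and it has the central element
\begin{equation}\label{cas}
\begin{split}
C&=(p-p^{-1})^2FE+pK+p^{-1}K^{-1}\\
&=(p-p^{-1})^2EF+p^{-1}K+pK^{-1}.
\end{split}
\end{equation}
On the module of spin $l$ we have $C=p^{2l+1}+p^{-2l-1}$, and $K$ has the
eigenvalues $p^{2m}$ with $m=-l,\dots,l$.

\begin{lemma}\label{leminj}
Let $(E,K,F)$ quantize a non-zero triple $(e,h,f)$.

\noindent a) Every irreducible $U_q(g)$-module contains each spin with the same
multiplicity as the corresponding $g$-module does under $(e,h,f)$.

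\noindent b) The homomorphism $U_p(sl_2)\to U_q(g)$ is injective.
\end{lemma}

\begin{proof}
$K$ acts on vectors of weight $\mu$ by $p^{\mu(h)}$. The multiplicities of its
eigenvalues determine those of the spins, which gives a).

The kernel is stable under conjugation by $K$, so it is spanned by elements of
definite weight. Suppose it is non-zero. Multiplying such an element by a power
of $E$ or $F$ gives a non-zero element of weight zero in the kernel. By
(\ref{cas}) this is a polynomial $u(C,K)$ in $C$ and $K^{\pm1}$. By a),
infinitely many spins from one class modulo $\ZZ$ occur in $U_q(g)$-modules.
For each $m$ in that class the polynomial $u(\,\cdot\,,p^{2m})$ therefore has
infinitely many zeros. Hence $u=0$, a contradiction.
\end{proof}

\section{The $sl_2\oplus sl_2$ example}\label{secex}

Write $\qb{X}=(X-X^{-1})/\nu$ for invertible $X$, and consider the diagonal
triple in $sl_2\oplus sl_2$. The sums $E_1+E_2$ and $F_1+F_2$ do not quantize
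it, since their commutator is $\qb{K_1}+\qb{K_2}$. The familiar remedy is to
insert Cartan factors,
\begin{equation}\label{diag}
E=E_1+K_1E_2,\qquad F=F_1K_2^{-1}+F_2,\qquad K=K_1K_2.
\end{equation}
The mixed commutators vanish and the remaining terms telescope:
\begin{equation}
\nu\,[E,F]=(K_1K_2^{-1}-K^{-1})+(K-K_1K_2^{-1})=K-K^{-1}.
\end{equation}
This is the coproduct of $U_q(sl_2)$. The same formula combines any two
commuting solutions of (\ref{sl2}) with the same parameter.

For $sl_3$ a similar choice of Cartan factors gives the terms $A_1,A_2$ below.
They produce $\qb{K}$ together with a remainder $(K_2^{-2}-K_1^2)/\nu$. The
task is to cancel this remainder without creating new mixed terms.

\section{General structure}\label{secgen}

Until section \ref{secother} we work in $U=U_q(sl_3)$. Let
$\theta=\alpha_1+\alpha_2$ and
\begin{equation}
E_\theta=E_2E_1-q^{-1}E_1E_2,\qquad
F_\theta=F_1F_2-qF_2F_1,\qquad P=K_1K_2^{-1}.
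\end{equation}
Then $PE_1=q^3E_1P$ and $PE_2=q^{-3}E_2P$, while $P$ commutes with $E_\theta$
and $F_\theta$.

\subsection{$q$-conjugation}

We use $q$-conjugation together with the diagram automorphism. These two
symmetries were used by Delius and H\"uffmann \cite{DH} to study adjoint
submodules of $U_q(sl_3)$, and $q$-conjugation itself goes back to \cite{Dri}.

\begin{definition}
The \underline{twisted $q$-conjugation} $\sigma$ is the $\CC$-algebra
involution of $U$ given by
\begin{equation}
q\leftrightarrow q^{-1},\qquad E_1\leftrightarrow E_2,\qquad
F_1\leftrightarrow F_2,\qquad K_1\leftrightarrow K_2^{-1}.
\end{equation}
\end{definition}

This substitution preserves (\ref{rels}) and (\ref{serre}). It satisfies
\begin{equation}\label{sig}
\begin{gathered}
\sigma(\nu)=-\nu,\qquad\sigma(P)=P,\qquad\sigma(K_\theta)=K_\theta^{-1},\\
\sigma(E_\theta)=-qE_\theta,\qquad\sigma(F_\theta)=-q^{-1}F_\theta.
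\end{gathered}
\end{equation}

\begin{lemma}\label{lemcomm}
The following relations hold:
\begin{align}
[E_1,F_\theta]&=F_2K_1^{-1},&[E_2,F_\theta]&=-qF_1K_2,\label{c1}\\
[E_\theta,F_1]&=q^{-1}E_2K_1,&[E_\theta,F_2]&=-E_1K_2^{-1},\label{c2}\\
F_1F_\theta&=q^{-1}F_\theta F_1,&E_\theta E_2&=q^{-1}E_2E_\theta.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
From (\ref{rels}) we get
$[E_1,F_\theta]=\qb{K_1}F_2-qF_2\qb{K_1}=F_2K_1^{-1}$ and
$[E_\theta,F_1]=E_2\qb{K_1}-q^{-1}\qb{K_1}E_2=q^{-1}E_2K_1$. Applying $\sigma$
gives the other relations in (\ref{c1}) and (\ref{c2}). The relations
(\ref{c3}) are two of the Serre relations (\ref{serre}).
\end{proof}

\subsection{The principal triple}\label{secmain}

Define
\begin{equation}\label{AB}
\begin{aligned}
A_1&=F_1K_1^{-1}K_2^{-2},\qquad&
B_1&=(F_1K_2-q^{-2}\nu F_\theta E_2)\,P,\\
A_2&=F_2K_1^2K_2,&
B_2&=(F_2K_1^{-1}-q\nu F_\theta E_1)\,P.
\end{aligned}
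\end{equation}
By (\ref{sig}) we have $A_2=\sigma(A_1)$ and $B_2=\sigma(B_1)$. The sum
$\Phi_i=A_i+B_i$ has weight $-\alpha_i$, and (\ref{main}) reads
\begin{equation}\label{main2}
L_+=(E_1+E_2)K_1,\qquad L_-=K_1^{-1}(\Phi_1+\Phi_2),\qquad K=K_\theta^2.
\end{equation}
Expressions of the same shape as $\Phi_i$, with other Cartan factors, occur as
root vectors of the adjoint submodule in \cite[section 6.1]{DH}.

\begin{lemma}\label{lemmixed}
$E_2\Phi_1=q^3\Phi_1E_2$ and $E_1\Phi_2=q^{-3}\Phi_2E_1$.
\end{lemma}

\begin{proof}
The relation $E_2A_1=q^3A_1E_2$ follows from (\ref{rels}). Write $B_1=YP$ with
$Y=F_1K_2-q^{-2}\nu F_\theta E_2$. By (\ref{c1}),
\begin{equation}
[E_2,Y]=(q^{-2}-1)F_1K_2E_2+q^{-1}\nu\,F_1K_2E_2=0.
\end{equation}
Since $E_2P=q^3PE_2$, we get $E_2B_1=q^3B_1E_2$. This proves the first
relation, and $\sigma$ maps it to the second.
\end{proof}

\begin{lemma}\label{lemdiag}
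$[E_1,\Phi_1]+[E_2,\Phi_2]=\qb{K}$.
\end{lemma}

\begin{proof}
The element $K_1^{-1}K_2^{-2}$ commutes with $E_1$, so
\begin{equation}
[E_1,A_1]=\qb{K_1}K_1^{-1}K_2^{-2}=\frac{K_2^{-2}-K^{-1}}{\nu}.
\end{equation}
For the two terms of $B_1=F_1K_1-q^{-2}\nu F_\theta E_2P$ we find, using
(\ref{c1}),
\begin{align}
[E_1,F_1K_1]&=\frac{K_1^2-1}{\nu}-q\nu\,F_1E_1K_1,\\
[E_1,F_\theta E_2P]&=qF_2E_2K_2^{-1}+F_\theta(E_1E_2-q^3E_2E_1)P.
\end{align}
Together these give
\begin{equation}\label{half}
[E_1,\Phi_1]=\frac{K_1^2+K_2^{-2}-1-K^{-1}}{\nu}-\nu R,
\end{equation}
where
\begin{equation}
R=qF_1E_1K_1+q^{-1}F_2E_2K_2^{-1}+F_\theta(q^{-2}E_1E_2-qE_2E_1)P.
\end{equation}
The element $R$ is fixed by $\sigma$. Its first two terms are exchanged, and
the third is sent to $-q^{-1}F_\theta(q^2E_2E_1-q^{-1}E_1E_2)P$, which equals
it. Since $\sigma(\nu)=-\nu$, the image of (\ref{half}) under $\sigma$ is
\begin{equation}
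[E_2,\Phi_2]=\frac{K-K_1^2-K_2^{-2}+1}{\nu}+\nu R.
\end{equation}
Adding this to (\ref{half}) proves the lemma.
\end{proof}

\begin{theorem}\label{thmmain}
The elements (\ref{main}) satisfy
\begin{equation}\label{so3}
KL_\pm K^{-1}=q^{\pm2}L_\pm,\qquad[L_+,L_-]=\frac{K-K^{-1}}{q-q^{-1}}.
\end{equation}
They quantize the principal triple
$(e_1+e_2,\ 2h_1+2h_2,\ 2f_1+2f_2)$ and define an injective algebra
homomorphism $U_q(sl_2)\to U_q(sl_3)$. Under it every irreducible module
decomposes with the classical multiplicities, that is, by Elliott's rule.
\end{theorem}

\begin{proof}
The first relation holds because $(2\theta,\alpha_i)=2$. The elements
$\Phi_1E_2$ and $\Phi_2E_1$ have weights $\alpha_2-\alpha_1$ and
$\alpha_1-\alpha_2$. Hence (\ref{main2}) gives
\begin{equation}
\begin{aligned}
L_+L_-&=E_1\Phi_1+E_2\Phi_2+E_2\Phi_1+E_1\Phi_2,\\
L_-L_+&=\Phi_1E_1+\Phi_2E_2+q^3\Phi_1E_2+q^{-3}\Phi_2E_1.
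\end{aligned}
\end{equation}
In the difference the mixed terms cancel by Lemma \ref{lemmixed}, and the
others give $\qb{K}$ by Lemma \ref{lemdiag}. The classical limits can be read
off from (\ref{main}). The remaining statements follow from Lemma \ref{leminj}.
\end{proof}

{\it Remark}. The only denominator in the derivation of (\ref{so3}) is the
$\nu$ of the defining relations. So (\ref{so3}) holds for every non-zero
complex $q\ne\pm1$, including roots of unity, and in infinite-dimensional
representations as well.

\subsection{Uniqueness}\label{secuniq}

Neither the cubic term in $L_-$ nor the Cartan factor in $L_+$ can be dropped.

\begin{proposition}\label{propuniq}
Let $(E,K,F)$ quantize the principal triple, with any parameter $p$.

\noindent a) $F$ is determined by $E$ and $K$.

\noindent b) Suppose that $E=E_1K_\beta+E_2K_\gamma$ and that the coefficients
of $F$ have poles only at zero and at roots of unity. Then the integer
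$\tau=(\gamma,\alpha_1)-(\beta,\alpha_2)$ equals $3$ or $-3$.
\end{proposition}

\begin{proof}
a) The difference $D$ of two choices of $F$ commutes with $E$ and lowers $m$ by
one. Decompose a $U$-module into spins with respect to the first choice, and
let $v$ be the lowest vector of a summand of spin $l$. Then $Dv$ has $m=-l-1$
and is killed by $E^{2l+1}$. But $E^{2l+2}$ is injective on vectors with
$m=-l-1$, so $Dv=0$. The vectors $E^kv$ span the module. Hence $D$ vanishes on
every module and $D=0$.

b) The symmetric representation $(N,0)$ has a basis $\ket{n}=\ket{n_1,n_2,n_3}$
with $n_1+n_2+n_3=N$. With $\epsilon_i$ the unit vectors, the action is
\begin{equation}\label{sym}
\begin{gathered}
E_i\ket{n}=[n_{i+1}]\,\ket{n+\epsilon_i-\epsilon_{i+1}},\qquad
F_i\ket{n}=[n_i]\,\ket{n-\epsilon_i+\epsilon_{i+1}},\\
K_i\ket{n}=q^{n_i-n_{i+1}}\ket{n}.
\end{gathered}
\end{equation}
Write $E^{2N}\ket{0,0,N}=c_N(q)\ket{N,0,0}$. By assumption we may specialize
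$q$ to any non-zero complex number which is not a root of unity. The two
vectors are then the extreme vectors of the unique summand of spin $N$, so
$c_N(q)\neq0$. Thus all zeros of $c_N$ in $\CC^*$ lie on the unit circle.

Expand $E^{2N}$ and move the Cartan factors to the right. Up to a common power
of $q$, each word acquires a factor $q^\tau$ for every pair of letters in which
$E_2$ stands to the left of $E_1$. For $N=2$ only the words $E_1E_1E_2E_2$ and
$E_1E_2E_1E_2$ contribute, and up to a power of $q$
\begin{equation}
c_2=[2]\,(q^{-1}+q+q^\tau).
\end{equation}
A polynomial with non-negative coefficients and all its zeros on the unit
circle is palindromic. This leaves $\tau=0,\pm3$. For $\tau=0$ the five words
contributing to $c_3$ give, up to a power of $q$,
\begin{equation}
c_3=[2][3]\,\big(1+2[2]+[2]^2+[2][3]\big)=[2][3]\,([2]+1)([2]^2+1).
\end{equation}
The last factor vanishes when $q+q^{-1}=i$, and such $q$ are not on the unit
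circle.
\end{proof}

The solution (\ref{main}) has $\tau=3$. Its image under the diagram
automorphism has $\tau=-3$.

\subsection{Hermiticity}\label{secherm}

Now let $q\ne1$ be a positive real number and let $V$ be a $U$-module. We
construct a scalar product on $V$ for which $L_-$ is the adjoint of $L_+$.

Every module has a positive definite scalar product with $E_i^\dagger=F_i$ and
$K_i^\dagger=K_i$ \cite[section 7.3]{KS}. There is also an automorphism $T$ of
$U$, due to Lusztig \cite[8.14]{Jan}, with
\begin{equation}
\begin{aligned}
T(E_1)&=E_\theta,\quad&T(F_1)&=F_\theta,\quad&T(K_1)&=K_\theta,\\
T(E_2)&=-F_2K_2,\quad&T(F_2)&=-K_2^{-1}E_2,\quad&T(K_2)&=K_2^{-1}.
\end{aligned}
\end{equation}
Applying the first fact to $V$ twisted by $T$, we fix a scalar product with
\begin{equation}\label{dagger}
K_i^\dagger=K_i,\qquad E_\theta^\dagger=F_\theta,\qquad
E_2^\dagger=F_2K_2^2,\qquad F_2^\dagger=K_2^{-2}E_2.
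\end{equation}
The elements $E_\theta,F_\theta,K_\theta$ satisfy the relations of $U_q(sl_2)$.
So $V$ is the orthogonal direct sum of the subspaces
\begin{equation}
V_{a,b}=F_\theta^{\,b}\,\{v\in V\mid E_\theta v=0,\ K_\theta v=q^{a+b}v\},
\qquad a,b\ge0.
\end{equation}
Each of them is stable under the $K_i$, and $K_\theta$ acts on it by $q^{a-b}$.
The operator $F_\theta$ maps $V_{a,b}$ onto $V_{a-1,b+1}$, where $V_{-1,b}=0$.

\begin{lemma}\label{lemchan}
Each $X\in\{A_1,B_1,A_2,B_2\}$ acts on $V$ as $X'+X''$, where
$X'V_{a,b}\subset V_{a-1,b}$ and $X''V_{a,b}\subset V_{a,b+1}$. On $V_{a,b}$,
\begin{equation}\label{ratio}
\begin{aligned}
A_1'&=q^{-2a}B_1',\qquad&A_1''&=q^{2b+2}B_1'',\\
B_2'&=q^{-2a}A_2',&B_2''&=q^{2b+2}A_2''.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We first record some identities in $U$. By (\ref{c1}) and (\ref{c3}),
\[
YF_\theta=q^{-2}F_\theta F_1K_2-q^{-2}\nu F_\theta(F_\theta E_2-qF_1K_2)
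=F_\theta Y.
\]
From this, (\ref{c3}) and the definitions (\ref{AB}) we obtain
\begin{equation}\label{i1}
A_1F_\theta=q^2F_\theta A_1,\qquad B_1F_\theta=F_\theta B_1,\qquad
B_1-A_1K_\theta^2\in F_\theta U.
\end{equation}
Modulo the left ideal $UE_\theta$, relations (\ref{c2}) and (\ref{c3}) give
\begin{equation}\label{i2}
\begin{aligned}
E_\theta A_1&\equiv q^{-1}E_2K_2^{-2},\\
E_\theta B_1&\equiv q^{-1}E_2K_1^2-q^{-2}(K_\theta-K_\theta^{-1})E_2P
=q^{-3}E_2K_2^{-2},
\end{aligned}
\end{equation}
and hence $E_\theta^2A_1\equiv E_\theta^2B_1\equiv0$.

Let $v\in V_{n,0}$. The vectors $A_1v$ and $B_1v$ have $K_\theta$-eigenvalue
$q^{n-1}$ and are killed by $E_\theta^2$. They therefore lie in
$V_{n-1,0}\oplus V_{n,1}$. The first component of such a vector is determined
by its class modulo $F_\theta V$, so $B_1'v=q^{2n}A_1'v$ by (\ref{i1}). The
second component is determined by its image under $E_\theta$, so
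$B_1''v=q^{-2}A_1''v$ by (\ref{i2}). Now pass from $v$ to
$F_\theta^bv\in V_{n-b,b}$. The first two identities in (\ref{i1}) show that
the components lie in the stated subspaces and that both ratios are multiplied
by $q^{-2b}$. This proves the first line of (\ref{ratio}).

The involution $\sigma$ preserves the ideals $F_\theta U$ and $UE_\theta$.
Apply it to (\ref{i1}) and (\ref{i2}) before specializing $q$. The same
argument then gives the second line.
\end{proof}

Let $G_0$ act on vectors of weight $\mu$, and $G_1$ on $V_{a,b}$, by the
positive numbers
\begin{equation}\label{metric}
G_0=q^{(\mu,\alpha_1-\alpha_2)-(\mu,\mu)/2},\qquad
G_1=\frac{\prod_{k=1}^a(1+q^{-2k})}{\prod_{k=1}^b(1+q^{2k})}.
\end{equation}
These two positive operators commute, so $G=G_0G_1$ is positive definite.

\begin{theorem}\label{thmherm}
On every module $V$ we have $L_-=G^{-1}L_+^\dagger G$. Thus $L_\pm$ are
mutually adjoint and $K$ is self-adjoint for the scalar product $(v,Gw)$.
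Equivalently, the operators $J_\pm=G^{1/2}L_\pm G^{-1/2}$ satisfy (\ref{so3})
and $J_+^\dagger=J_-$.
\end{theorem}

\begin{proof}
By (\ref{c2}) we have $E_1=[F_2,E_\theta]K_2$. Using (\ref{dagger}) and
(\ref{c1}) we find
\begin{equation}
\begin{split}
E_1^\dagger&=K_2\,[F_\theta,K_2^{-2}E_2]
=(q^{-3}F_\theta E_2-q^{-1}E_2F_\theta)K_2^{-1}\\
&=YK_2^{-1}=B_1K_1^{-1}.
\end{split}
\end{equation}
Therefore
\begin{equation}
L_+^\dagger=K_1B_1K_1^{-1}+K_1F_2K_2^2=q^{-2}B_1+qA_2K_1^{-1}K_2.
\end{equation}
If $x$ has weight $-\alpha_1$ then $G_0^{-1}xG_0=q^4xK_1^{-1}$. If $x$ has
weight $-\alpha_2$ then $G_0^{-1}xG_0=q^{-2}xK_2^{-1}$. Hence
\begin{equation}
G_0^{-1}L_+^\dagger G_0=q^2B_1K_1^{-1}+q^{-1}A_2K_1^{-1}=K_1^{-1}(B_1+A_2).
\end{equation}
Finally, on $V_{a,b}$ we have
\begin{equation}
G_1^{-1}(B_1+A_2)G_1=(1+q^{-2a})(B_1'+A_2')+(1+q^{2b+2})(B_1''+A_2'').
\end{equation}
By Lemma \ref{lemchan} the right hand side is $B_1+A_2+A_1+B_2=\Phi_1+\Phi_2$.
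\end{proof}

\subsection{Other Lie algebras}\label{secother}

Let $g$ again be any semisimple Lie algebra. To combine roots of different
lengths we must be able to change the parameter of a quantization. This is done
by a polynomial instance of the deforming maps of Curtright and Zachos
\cite{CZ}.

\begin{lemma}\label{lempower}
A triple which has a quantization with parameter $p$ has one with parameter
$p^r$ for every positive integer $r$.
\end{lemma}

\begin{proof}
Let $t$ be the polynomial with $t(x+x^{-1})=x^r+x^{-r}$, and define the
polynomial $s(x,y)=(t(x)-t(y))/(x-y)$. Put
\begin{equation}
\widehat F=\Big(\frac{p-p^{-1}}{p^r-p^{-r}}\Big)^2\,
s(C,\,pK+p^{-1}K^{-1})\,F.
\end{equation}
The two expressions for $C$ in (\ref{cas}) give
\begin{equation}
\begin{aligned}
(p^r-p^{-r})^2\,\widehat FE&=t(C)-p^rK^r-p^{-r}K^{-r},\\
(p^r-p^{-r})^2\,E\widehat F&=t(C)-p^{-r}K^r-p^rK^{-r}.
\end{aligned}
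\end{equation}
So $(E,K^r,\widehat F)$ satisfies (\ref{sl2}) with $p^r$ in place of $p$. The
classical limit of $C$ is $2$, and $s(2,2)=t'(2)=r^2$. Hence $\widehat F$ has
the same classical limit as $F$.
\end{proof}

\begin{theorem}\label{thmjm}
Let $(e,h,f)$ be a non-zero $sl_2$-triple in $g$. Assume that one of the
following holds:

\noindent a) $e$ is a principal nilpotent element of a Levi subalgebra whose
simple factors are all of type $A_1$ or $A_2$;

\noindent b) $(\ad e)^6=0$, and no component of $e$ is a subregular element of
a simple factor of type $G_2$.

\noindent Then a conjugate of the triple has a quantization, and this is an
embedding $U_{q^d}(sl_2)\subset U_q(g)$. One can take for $d$ the least common
multiple of the $d_i$, so that $d=1$ for simply laced $g$.
\end{theorem}

\begin{proof}
a) After conjugation the Levi subalgebra belongs to a subset $J$ of the Dynkin
diagram. Triples with conjugate $e$ are conjugate \cite[Ch.~3]{CM}. We may
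therefore assume that the triple is the sum of the standard principal triples
of the connected components of $J$.

A component $\{i\}$ is quantized by $(E_i,K_i,F_i)$. A component $\{i,j\}$ of
type $A_2$ is quantized by (\ref{main}) with $q$ replaced by $q^{d_i}$. Lemma
\ref{lempower} raises all the parameters to $q^d$. Generators belonging to
different components commute, so we can combine these quantizations one at a
time by (\ref{diag}). Injectivity follows from Lemma \ref{leminj}.

b) We reduce this case to a) by the Bala--Carter classification
\cite[Ch.~8]{CM}. It states that $e$ is distinguished in the semisimple part of
some Levi subalgebra, and that for a distinguished element all eigenvalues of
$\ad h$ are even. Call the largest eigenvalue the height. The hypothesis says
that $e$ has height at most $5$ in $g$. Its component in each simple factor of
the Levi subalgebra is thus distinguished of height at most $4$.

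In $sl_n$ only the principal orbit is distinguished. Its height is $2n-2$, so
$n\le3$. In $sp_{2n}$ with $n\ge2$ a distinguished element has Jordan blocks of
distinct even sizes. The largest size $k$ is at least $4$, and the height is
$2k-2\ge6$. In $so_n$ with $n\ge5$ the sizes are distinct and odd, so $k\ge5$
and the height is $2k-4\ge6$. For the exceptional algebras the tables of
weighted Dynkin diagrams in \cite[section 8.4]{CM} contain one distinguished
orbit of height at most $4$, the subregular orbit of $G_2$. A Levi factor of
type $G_2$ is a simple factor of $g$, so this case has been excluded.
\end{proof}

For $g=sl_n$ the theorem covers exactly the non-zero matrices with $e^3=0$.

\section{Explicit examples}\label{secexpl}

\subsection{The symmetric representations}

In the basis (\ref{sym}) one finds
$F_\theta\ket{n}=-q^{n_2+1}[n_1]\,\ket{n_1-1,n_2,n_3+1}$. The cubic terms in
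(\ref{AB}) are then proportional to $F_1$ and $F_2$, and
\begin{equation}
\begin{aligned}
\Phi_1\ket{n}&=q^{2n_3-n_2}\,(q^{n_1}+q^{-n_1})\,F_1\ket{n},\\
\Phi_2\ket{n}&=q^{2n_1-n_2+1}\,(q^{n_3+1}+q^{-n_3-1})\,F_2\ket{n}.
\end{aligned}
\end{equation}
All weight spaces are one-dimensional. In the normalized basis each matrix
element of $J_+$ is therefore the geometric mean of the corresponding elements
of $L_+$ and $L_-$. In terms of $q$-oscillators with
$b_i^\dagger b_i=[N_i]$ this gives
\begin{equation}
\begin{split}
J_+={}&q^{N_3-N_2/2}\sqrt{q^{N_1}+q^{-N_1}}\;b_1^\dagger b_2\\
&+b_2^\dagger b_3\;q^{N_1-N_2/2}\sqrt{q^{N_3}+q^{-N_3}}.
\end{split}
\end{equation}
This is the operator of Van der Jeugt \cite{VdJ}. Theorems \ref{thmmain} and
\ref{thmherm} thus extend his solution to all representations.

\subsection{The octet}

The smallest irreducible module with both labels non-zero is $(1,1)$. It has a
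basis of root vectors $v_\alpha$ and two vectors $t_1,t_2$ of weight zero. We
write $v_{\pm i}$ for $v_{\pm\alpha_i}$. The action is
\begin{equation}
E_iv_{-i}=F_iv_i=t_i,\qquad E_it_j=c_{ij}v_i,\qquad F_it_j=c_{ij}v_{-i},
\end{equation}
with $c_{ii}=[2]$ and $c_{12}=c_{21}=1$. In the other cases
$E_iv_\alpha=v_{\alpha+\alpha_i}$ and $F_iv_\alpha=v_{\alpha-\alpha_i}$, where
a vector is zero if its index is not a root. Put $z=q^2+q^{-2}$. Then
(\ref{main}) acts as follows:
\begin{equation}
\begin{array}{c|l|l}
&\quad L_+&\quad L_-\\ \hline
v_\theta&0&z\,(q^{-1}v_1+v_2)\\
v_1&q^2v_\theta&2t_1+q^2\nu\,t_2\\
v_2&q^{-1}v_\theta&2t_2-q^{-2}\nu\,t_1\\
t_1&[2]v_1+v_2&(2q^3+q+q^{-1})\,v_{-1}+qz\,v_{-2}\\
t_2&v_1+[2]v_2&z\,v_{-1}+(q^2+1+2q^{-2})\,v_{-2}\\
v_{-1}&q^{-2}t_1&z\,v_{-\theta}\\
v_{-2}&q\,t_2&q^2z\,v_{-\theta}\\
v_{-\theta}&q^{-1}(v_{-1}+v_{-2})&0
\end{array}
\end{equation}
The commutator $[L_+,L_-]$ acts by $[4],[2],0,-[2],-[4]$ on the five levels, in
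agreement with (\ref{so3}). The vector $v_\theta$ generates the multiplet with
$l=2$, and $v_1-q^3v_2$ generates the one with $l=1$. The entries proportional
to $\nu$ come from the cubic term alone. They cannot be produced by an operator
$F_1u_1+F_2u_2$ with $u_1,u_2$ functions of the $K_i$.

\section{Discussion}

The chain $su(3)\supset so(3)$ has a quantum analogue as an inclusion of
Drinfeld--Jimbo algebras. It has the classical branching rule, and for $q>0$
all finite-dimensional modules are unitary for it. The mechanism is the
cancellation in Lemma \ref{lemdiag}: the unwanted terms in one half of the
commutator are odd under twisted $q$-conjugation, so the other half removes
them.

The embedding is one of algebras and does not respect the coproducts, so there
is no conflict with results of the kind proved in \cite{Hay}. The metric
(\ref{metric}) is an explicit operator on each module, but we do not claim that
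it, or the operators $J_\pm$, come from elements of $U_q(sl_3)$.

We have not proved a quantum Jacobson--Morozov theorem for all nilpotent
elements. The following questions remain open.
$\bullet$ Can the subregular triple of $G_2$ be quantized? It is the only
missing case of height less than $6$.
$\bullet$ Can the principal triples of $so_5$ and $sl_4$ be quantized? The test
used in Proposition \ref{propuniq} applies to any proposed raising operator.
$\bullet$ What is the centralizer of $L_\pm$ in $U_q(sl_3)$? Its elements are
the natural candidates for operators which separate the repeated values of $l$
in (\ref{elliott}).

\end{document}
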